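# Simulation-Based Program Equilibria without Shared Randomness: An Exact Characterisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a program game, each player is represented by a program that receives the other programs as input. Simulation-based programs use this input only by running it. Cooper, Oesterheld and Conitzer (2025) proved that such programs satisfy a folk theorem with shared randomness but not without it, and asked which equilibria remain in the latter case. We answer this question for every finite game and every mixed strategy profile, in a model where local computation is unrestricted. A profile is attainable if and only if it is supported by continuous reaction functions that are *deterrent*, *grounded* and *tame*. The last condition can be dropped unless a player's payoff is one of finitely many exceptional values. The previously known necessary condition turns out not to be sufficient. For two players we obtain explicit criteria, and we prove that every Pareto-optimal, strictly individually rational payoff vector is attainable.

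## 1 Introduction

Suppose that the players of a game delegate their choices to programs that can inspect one another. Tennenholtz (2004) showed that every feasible and individually rational payoff vector then arises in equilibrium. His programs compare source code, so an irrelevant edit destroys cooperation. Oesterheld (2019) proposed instead to *run* the opponent, stopping the recursion with a small probability at each step.

Cooper, Oesterheld and Conitzer (2025), henceforth COC, extended this approach to any number of players and proved a folk theorem for programs that share a random sequence. Without shared randomness, they gave a necessary condition for a profile to be sustained by simulation-based programs. Each program can be assigned a random "time step", and it notices deviations only at earlier time steps. A deviation that begins at a given time step must therefore be deterred by the opponents' later ones. COC left open the exact set of equilibria. They also left open whether a natural class of Pareto-optimal profiles is attainable with two players.

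Timing is not the only obstacle, as the following game shows.

**Example 1.** Player 1 chooses $C$ or $D$. Players 2 and 3 each choose $C$ or $P$ (Punish). They receive 1 at $(C,C,C)$ and 0 otherwise. Player 1's payoff is:

| | neither punishes | exactly one punishes | both punish |
|---|---|---|---|
| $C$ | $0$ | $1$ | $-1$ |
| $D$ | $1$ | $1$ | $-1$ |

The profile $(C,C,C)$ is Pareto optimal and strictly individually rational. It also satisfies COC's condition: put player 1 on the first time step, put the others on the second, and answer any deviation with $(P,P)$. Nevertheless, it is not attainable. Intuitively, if player 1 defects on very few random inputs, then each opponent rarely notices. When one of them does notice, the other usually does not, and player 1 profits.

**Contributions.** In Section 3 we characterise the attainable profiles (Theorem 1). The condition mentions only functions between finite-dimensional simplices, and it includes all boundary cases. For necessity, we extract reaction functions from an arbitrary equilibrium. For sufficiency, we build programs that implement given reaction functions exactly from finitely many simulations. We then simplify the condition for all but finitely many payoff values (Theorem 2).

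In Section 4 we consider two players. We reduce the condition to inequalities between values of zero-sum games (Theorem 3). We show that the whole strictly individually rational Pareto frontier is attainable (Theorem 4), which settles COC's second question in a stronger form. We also show that the full folk theorem fails already with two players.

## 2 Background and Preliminaries

**Normal-form games.** There are $n\ge2$ players, with finite action sets $\mathcal A_i$, strategy simplices $\Delta_i$ and multilinear utilities $u_i$. When discussing player $i$, we write that player's strategy as the first argument of $u_i$. Throughout, $s$ is a strategy profile and $v_i=u_i(s)$. Payoffs are *feasible* if they come from independent strategies. They are *strictly individually rational* if $v_i>\min_{y}\max_z u_i(z,y)$ for all $i$, where $y$ ranges over independent strategies of the other players.

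Inequalities between vectors are coordinatewise, and $|w|$ is the sum of the entries of $w$. For $z\in\Delta_i$ and nonempty $F\subseteq\mathcal A_i$, put $z[F]=\min_{x\in F}z(x)$.

**Program games.** We use COC's uncorrelated program game. A *seed* is an element $r=(r_0,r_1,\dots)$ of $\Omega=[0,1]^{\mathbb N}$, which carries the uniform product measure $\lambda$. Player $i$ submits a deterministic program $p_i$, which knows its own code. Her action is $\mathit{apply}(p_i,(p_{-i},r))$, and different players receive independent seeds. A profile of programs that halt almost surely is a *program equilibrium* if no player gains by switching to any program for which everything still halts almost surely.

The next two notions are COC's.

- A program is *simulationist* if it uses its input programs only in $\mathit{apply}$ calls. The programs passed in such a call must be input programs or be simulationist themselves. The seed passed is arbitrary.
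- A profile halts *output independently* if it halts almost surely, and still does so when any one $p_i$ is replaced by a program that halts almost surely on every list of opponents on which $p_i$ does.

We call $s$ **attainable** if it is the strategy profile of a program equilibrium of simulationist programs that halt output independently. This is the class covered by COC's negative result. A payoff vector is attainable if some attainable profile yields it.

We idealise local computation: between calls, a program may evaluate any Borel function of its numerical data. This goes further than COC, who treat comparisons of real numbers as free but take policies to be computable. It lets us state exact results for arbitrary real payoffs and strategies. Remark 1 in the appendix shows that a profitable deviation never needs this extra power.

## 3 Characterising the Equilibria

A *floor* is a tuple $b=(b_1,\dots,b_n)$ with $b_j\in\mathbb R^{\mathcal A_j}$ and $0\le b_j\le s_j$. It represents the part of each strategy that is already fixed. The completions of $b_j$ form the set
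$$\Delta(b_j)=\{z\in\Delta_j:z\ge b_j\}=b_j+(1-|b_j|)\Delta_j .$$

A *reaction system* for $s$ consists of continuous maps $R_{ij}:\Delta_i\to\Delta_j$, for $i\ne j$, with $R_{ij}(s_i)=s_j$. Here $R_{ij}(z)$ is what $j$ plays when $i$ deviates to $z$. Write $R_i=(R_{ij})_{j\neq i}$, and define
$$\Phi(b)_j(a)=\min_{i\ne j}\ \min_{z\in\Delta(b_i)}R_{ij}(z)(a).$$
The map $\Phi$ sends floors to floors, is monotone and continuous, and fixes $s$. Its iterates $\Phi^t(0)$ therefore increase to its least fixed point.

**Definition 1.** A reaction system is:

- **deterrent** if $u_i(z,R_i(z))\le v_i$ for all $i$ and $z\in\Delta_i$;
- **grounded** if $s$ is the only fixed point of $\Phi$, or equivalently if $\Phi^t(0)\to s$;
- **tame** if there are continuous maps $R_{ij}(z,\eta)\in\Delta_j$ on $\Delta_i\times[0,1]$ and an integer $K\ge1$ such that $R_{ij}(z,0)=R_{ij}(z)$, every $R_i(\cdot,\eta)$ satisfies the deterrence inequality, and
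$$R_{ij}(z',\eta')(a)>0\quad\Longrightarrow\quad R_{ij}(z,\eta)(a)\ge \frac{\eta}{K}\,z[\operatorname{supp}z']^K\quad\text{for all }z,\eta. \tag{1}$$

**Theorem 1.** *In any finite game, a strategy profile is attainable if and only if it has a deterrent, grounded and tame reaction system.*

*Proof.* See Appendix A.1 for sufficiency and Appendix A.2 for necessity.

Groundedness corresponds to termination. The floor $\Phi(0)$ can be played without simulating anyone. The floor $\Phi^2(0)$ can be played after checking those plays, and so on.

Continuity and tameness reflect the limits of sampling. If a deviator using actions in $F$ can trigger a response, then one who uses those actions only occasionally can also trigger it, with polynomially small probability. The parameter $\eta$ measures how much a program departs from its prescribed outputs. It is separate from $z$ because a program can change its outputs without changing their distribution.

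We can now verify Example 1. Suppose player 1 defects with probability $x>0$, and the others punish with probabilities $y_2,y_3\le\frac12$. Player 1 then receives
$$x(1-y_2)(1-y_3)+y_2+y_3-3y_2y_3>0 .$$
A continuous reaction has $y_2,y_3\to0$ as $x\to0$, so it cannot be deterrent.

**Our algorithm.** Fix a system as in Theorem 1. Put $\alpha=1/(8\max_j|\mathcal A_j|)$, and define
$$b^0=0,\qquad \delta^t=\alpha\big(\Phi(b^{t-1})-b^{t-1}\big),\qquad b^t=b^{t-1}+\delta^t .$$
By induction, $b^{t-1}\le b^t\le\Phi(b^{t-1})\le\Phi(b^t)$. The limit of $b^t$ is a fixed point of $\Phi$, so it is $s$.

For each player $k$, divide $[0,1)$ into intervals of lengths $\delta_k^t(a)$, omitting those of length zero. The interval containing $r_0$ is the *class* $(t,a)$ of the seed $r$. We call $\ell_k(r)=t$ its *level* and $\bar a_k(r)=a$ its *prescribed action*. Levels play the part of COC's time steps. The remaining coordinates of $r$ are split into infinitely many independent *fresh seeds*. A fresh seed can be conditioned on a class, or on a set of levels, by transforming its first coordinate.

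The algorithm has integer parameters $N_t,M_t\geq1$ and weights $1\ge\theta_1\ge\theta_2\ge\dots>0$. Each pair $(k,r)$ determines a finite *audit tree*. If $\ell_k(r)=t$, the children of $(k,r)$ come in $N_t$ independent rounds. A round contains one node $(k',r')$ for every player $k'$ and every class of that player with level below $t$, where $r'$ is a fresh seed from that class. The children's subtrees are built from their own seeds by the same rule.

> **Algorithm 1: AuditBot for player $j$.** Input: programs $p_{-j}$ and a seed $r$ of level $t$.
>
> 1. Visit the nodes strictly below $(j,r)$ in its audit tree, children before parents. At $(k,r')$, compare $\mathit{apply}(p_k,(p_{-k},r'))$ with $\bar a_k(r')$. At the first mismatch, set $i=k$ and go to step 3.
> 2. If there was no mismatch, return $\bar a_j(r)$.
> 3. Run $p_i$ against $p_{-i}$ on $M_t$ fresh seeds $r'$. Let $\hat z$ be the empirical distribution of the outputs. Let $\hat\eta$ be the average of $\theta_{\ell_i(r')}\mathbf 1\{\text{output}\ne\bar a_i(r')\}$.
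> 4. Run $p_j$ itself against $p_{-j}$ on $M_t$ fresh seeds of level below $t$. Let $\hat B$ be $|b_j^{t-1}|$ times the empirical distribution of the outputs. If $b_j^{t-1}=0$, just set $\hat B=0$.
> 5. Return an action $a$ maximising $R_{ij}(\hat z,\hat\eta)(a)-\hat B(a)$.

In step 5, the program estimates which action its lower levels have undersupplied, relative to the desired reaction, and plays that action. Later levels thus correct the sampling errors of earlier ones.

**Halting and incentives.** Suppose player $i$ submits a program that halts almost surely against the AuditBots $p_{-i}$. Let $f(r)$ be its output on seed $r$. Let $z$ be the law of $f$, and put
$$\eta=\mathbb E\big[\theta_{\ell_i(r)}\mathbf 1\{f(r)\ne\bar a_i(r)\}\big].$$

**Lemma 1.** *Against one another, AuditBots almost surely halt and return their prescribed actions. Against a deviator as above, they almost surely halt, and the first mismatch in any audit is at a node of player $i$. In particular, they halt output independently.*

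**Proposition 1.** *The parameters can be chosen so that, against every such deviator, each AuditBot $j\neq i$ plays exactly $R_{ij}(z,\eta)$.*

*Proof.* See Appendix A.1 for both results.

**Dropping tameness.** Call a number *critical for $i$* if it equals $u_i(z,y)$ at a profile where $i$ cannot raise $u_i$ unilaterally and no other player can lower $u_i$ unilaterally.

**Theorem 2.** *Each player has finitely many critical values. With two players, the only one is the minimax value. Suppose that, for each $i$, either $v_i$ is not critical for $i$ or $s_i$ is a best response to $s_{-i}$. Then $s$ is attainable if and only if it has a deterrent and grounded reaction system.*

*Proof.* See Appendix A.3.

The idea is that away from critical values, a small perturbation makes deterrence strict. There is then room to give every action positive probability. At critical values, tameness can fail.

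**Example 2.** In the following two-player game, player 2 receives 1 at $(C,C)$ and 0 otherwise. Player 1's payoff is:

| | $C$ | $P$ | $Q$ |
|---|---|---|---|
| $C$ | $0$ | $-1$ | $1$ |
| $D$ | $1$ | $1$ | $-1$ |

If player 1 plays $D$ with probability $x$, she receives $xy_C+(2x-1)(y_P-y_Q)$. Put $w=\max\{1-2x,0\}$. Let player 2 react with $y_C=w^2$ and $y_P-y_Q=xw$, and let player 1 always react with $C$. This system for $(C,C)$ is deterrent, and it is grounded because $\Phi^2(0)=s$.

However, in any tame system, (1) forces $y_C>0$ at $x=\frac12$ and $\eta>0$. Player 1 then receives $y_C/2>0$. Hence $(C,C)$ is not attainable.

## 4 Two-Player Games

Let $n=2$ and $\{i,j\}=\{1,2\}$. Define
$$V_i(b_i,b_j)=\max_{z\in\Delta(b_i)}\ \min_{y\in\Delta(b_j)}u_i(z,y)-v_i .$$

**Theorem 3.** *A strictly individually rational profile $s$ is attainable if and only if there are floors $0=b^0\le b^1\le\cdots$ converging to $s$ such that $V_i(b_i^t,b_j^{t+1})<0$ for both players and all $t$.*

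With weak inequalities, this would be COC's necessary condition. For pure profiles we can also eliminate the sequence. Say that $s$ is *blocked* if there is $x\in(0,1]^2$ with
$$V_i\big((1-x_i)s_i,(1-x_j)s_j\big)\ge0\qquad\text{for both players.}$$
In words, each player can secure $v_i$ by rearranging an $x_i$ fraction of her strategy, however the opponent rearranges an $x_j$ fraction of his.

**Corollary 1.** *A strictly individually rational profile that is not blocked is attainable. A strictly individually rational pure profile is attainable if and only if it is not blocked.*

Blocking produces a profile that is weakly better for both players. This leads to the next result.

**Theorem 4.** *In a two-player game, every strictly individually rational payoff vector that is Pareto optimal among feasible payoffs is attainable.*

*Proofs.* See Appendix A.4 for all three results.

COC call a profile *strictly Pareto optimal* if every other profile is worse for some player. Such a profile is the only one with its payoffs. By Theorem 4, it is therefore attainable whenever it is strictly individually rational. COC asked this for the subclass of profiles that are strictly Pareto optimal "in the limit of small deviations".

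Theorem 4 fails for three players by Example 1, and under weak individual rationality by Example 2. It also fails without Pareto optimality.

**Example 3.** Consider the following game.

| | $C$ | $D$ | $P$ |
|---|---|---|---|
| $C$ | $0,0$ | $4,5$ | $-2,-1$ |
| $D$ | $4,5$ | $4,5$ | $-2,-1$ |
| $P$ | $-2,-1$ | $-2,-1$ | $-2,-1$ |

The payoffs $(0,0)$ are strictly individually rational. Only $(C,C)$ yields them, because $u_2-u_1=1$ at every other outcome. The strategy $\frac12C+\frac12D$ secures at least 0 for either player against any opponent who plays $C$ with probability at least $\frac12$. So $(C,C)$ is blocked, and $(0,0)$ is not attainable.

## 5 Related Work

The closest work is that of COC. Steering a simulation's seed to an earlier time step is their idea. So are the use of call-tree depth as a time step and the substitution argument in Appendix A.2. They also suggested repeated samples, consistency checks and non-geometric time steps, without proving a general equilibrium theorem for such programs. Kovařík, Oesterheld and Conitzer (2024) and DiGiovanni and Clifton (2023) obtain folk theorems using shared devices, which are unavailable here.

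Proposition 1 is a form of *Bernoulli factory*, that is, an exact sampler for a function of an unknown distribution. Keane and O'Brien (1994) and Paes Leme and Schneider (2022) characterise such functions by continuity and polynomial lower bounds. Condition (1), and our scheme of repeatedly subtracting from a nonnegative residual, follow their work. Their theorems do not apply directly. Our programs must be well-founded in equilibrium, and the samples come from an adversarial deterministic program queried on chosen seeds. Dughmi et al. (2017) use Bernoulli factories to obtain exact incentive guarantees in mechanism design.

Gudmundsson and Hougaard (2025) study games in which players commit to reaction functions directly. Proof-based program equilibria (Barasz et al. 2014; Critch 2019; Duclaux et al. 2026) rely on reasoning about source code, so our restrictions do not apply to them.

## 6 Conclusion

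Without shared randomness, simulation-based programs sustain exactly the profiles that have deterrent, grounded and tame reaction systems. With two players, this is enough to reach every efficient, strictly individually rational payoff vector. With three, the need to react continuously can prevent cooperation even when timing poses no difficulty.

Some questions remain. We give no algorithm for deciding whether a reaction system exists in general. We do not bound the expected runtime of AuditBots. Finally, although they halt output independently, we make no halting claim for deviators that call them back recursively.

## A Proofs

### A.1 Sufficiency in Theorem 1

**Proof of Lemma 1.** We induct on the level. Every seed passed in a call has a law that is absolutely continuous with respect to $\lambda$. Calls to the deviator therefore halt almost surely.

Suppose an audit reaches a node $(k,r')$ with $k\ne i$. Every node below it has already matched. AuditBot $k$ on seed $r'$ repeats exactly those calls, so it halts and returns $\bar a_k(r')$. Thus a mismatch can occur only at a node of player $i$, and step 3 calls only the deviator. The calls in step 4 are at lower levels and halt by induction. If there is no deviator, the same argument shows that no mismatch occurs. ∎

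**Proof of Proposition 1.** Each parameter choice below is independent of $f$ and is made for all pairs $i\ne j$ simultaneously. Put $m_j^t=1-|b_j^{t-1}|$. The definition of $\delta^t$ gives $|\delta_j^t|\le\alpha m_j^t$, and hence $m_j^t>0$. It also gives
$$R_{ij}(z,0)\ge b_j^{t-1}+8\delta_j^t\qquad\text{for }z\in\Delta(b_i^{t-1}). \tag{2}$$
By compactness and continuity, we can choose the weights $\theta_t$ so that, whenever $\delta_j^t(a)>0$,
$$z\ge b_i^{t-1}-\theta_t\mathbf 1\ \text{ and }\ \eta\le2\theta_t\quad\Longrightarrow\quad R_{ij}(z,\eta)(a)\ge b_j^{t-1}(a)+3\delta_j^t(a). \tag{3}$$

Let $e_t=\lambda\{f\ne\bar a_i,\ \ell_i<t\}$. Then
$$\theta_te_t\le\eta\le e_t+\theta_t,\qquad z\ge b_i^{t-1}-e_t\mathbf 1. \tag{4}$$
Let $q_t$ be the probability that an audit at level $t$ finds a mismatch. Lemma 1 and a union bound over the tree give $q_t\le\Lambda_te_t$. Here $\Lambda_t$ depends on the sample sizes only through $N_1,\dots,N_t$. We take it nondecreasing in $t$, with $\Lambda_0=0$.

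Let $\beta_t(a)$ be the probability that AuditBot $j$ has level $t$ and outputs $a$. Then
$$\beta_t(a)=(1-q_t)\delta_j^t(a)+q_t|\delta_j^t|\pi_t(a), \tag{5}$$
where $\pi_t$ is the output distribution of steps 3–5. Put
$$\rho=R_{ij}(z,\eta),\qquad g_t=\rho-\sum_{t'<t}\beta_{t'},$$
so that $|g_t|=m_j^t$. We choose $N_t$ and then $M_t$, inductively, to maintain the invariant
$$g_t\ge4^{1-t}\rho. \tag{6}$$
It holds for $t=1$. Given (6), it suffices to bound the two terms of (5) by $g_t(a)/2$ and $g_t(a)/4$ respectively.

*The first term.* We may assume $\delta_j^t(a)>0$. Choose $\kappa\in(0,\theta_t)$ so that $\Lambda_{t-1}\kappa$ is at most every positive entry of $\delta^t$. By (5),
$$\sum_{t'<t}\beta_{t'}(a)\le b_j^{t-1}(a)+\Lambda_{t-1}e_t .$$
If $e_t\le\kappa$, then (3) and (4) give $g_t(a)\ge2\delta_j^t(a)$, as required.

Suppose instead that $e_t>\kappa$. Then $b_i^{t-1}\ne0$. Let $F$ be its support. Applying (2) at $z'=b_i^{t-1}/|b_i^{t-1}|$ gives $R_{ij}(z',0)(a)>0$. Hence (1), (4) and (6) imply
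$$g_t(a)\ge4^{1-t}\theta_t\kappa\,z[F]^K/K .$$

Each audit round samples every class of player $i$ below level $t$. Some such class has mismatch probability at least $e_t$, so the round's children all match with probability at most $1-e_t$. That probability is also at most $z[F]/d$, where $d$ is the smallest length of these classes. To see this, consider a class that prescribes the action attaining $z[F]$. The rounds are independent, so for $N_t\ge K$,
$$1-q_t\le(1-\kappa)^{N_t-K}\big(z[F]/d\big)^K .$$
A sufficiently large $N_t$ makes this at most $g_t(a)/2$.

*The second term.* Put $\gamma=m_j^t/(2|\mathcal A_j|)$, so that $|\delta_j^t|\le\gamma/4$. The required bound is immediate if $g_t(a)\ge\gamma$. Assume $g_t(a)<\gamma$.

The vector $\hat g=R_{ij}(\hat z,\hat\eta)-\hat B$ has sum $m_j^t$. Selecting $a$ therefore requires $\hat g(a)\ge2\gamma$. The estimates $\hat z$, $\hat\eta$ and $\hat B$ are averages of bounded independent samples, with means $z$, $\eta$ and $\sum_{t'<t}\beta_{t'}$. Chebyshev's inequality and uniform continuity give
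$$\pi_t(a)\le\varepsilon(M_t),\qquad\text{where }\varepsilon(M)\to0\text{ uniformly in }f. \tag{7}$$

We also need a bound that vanishes with $\rho(a)$. Let $\mathcal F$ be the family of supports of those $z'$ with $R_{ij}(z',\eta')(a)>0$ for some $\eta'$. Put $\mu=\max_{F\in\mathcal F}z[F]^K$, or $\mu=0$ if $\mathcal F$ is empty. By (1), $\rho(a)\ge\eta\mu/K$.

Selecting $a$ requires $R_{ij}(\hat z,\hat\eta)(a)\ge2\gamma$. Choose $\tau\in(0,1/|\mathcal A_i|)$ so small that deleting all coordinates below $\tau$ and renormalising changes each coordinate of $R_{ij}$ by less than $2\gamma$. Then selecting $a$ implies $\{x:\hat z(x)\ge\tau\}\in\mathcal F$.

If $X$ is binomial with parameters $M\ge4K/\tau$ and $p$, then Markov's inequality applied to $\binom X{2K}$ gives $\mathbb P(X\ge\tau M)\le(2p/\tau)^{2K}$. For each $F\in\mathcal F$, apply this to the action attaining $z[F]$. Summing over $F$,
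$$\pi_t(a)\le2^{|\mathcal A_i|}(2/\tau)^{2K}\mu^2 .$$
The geometric mean of this bound and (7) gives $\pi_t(a)\le\varepsilon'(M_t)\mu$, where $\varepsilon'(M)\to0$ uniformly in $f$. Using (4) and (6),
$$q_t\pi_t(a)\le\frac{\Lambda_t}{\theta_t}\,\eta\,\varepsilon'(M_t)\,\mu\le\frac{4^{t-1}K\Lambda_t}{\theta_t}\,\varepsilon'(M_t)\,g_t(a).$$
A sufficiently large $M_t$ makes this at most $g_t(a)/4$.

This proves (6) for all $t$. Hence $\sum_t\beta_t\le\rho$. Both sides are probability vectors, so they are equal. ∎

AuditBots are simulationist. By Lemma 1, they halt output independently and play $s$. By Proposition 1, any deviator for which the profile halts receives $u_i(z,R_i(z,\eta))\le v_i$. This proves sufficiency. ∎

### A.2 Necessity in Theorem 1

Let $p_1,\dots,p_n$ attain $s$. In this subsection, $\bar a_j(r)$ is the output of $p_j$ on $(p_{-j},r)$, and $T_j(r)$ is the depth of its call tree. On the null set where it does not halt, put $T_j=\infty$ and fix $\bar a_j$ arbitrarily. Define floors
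$$b_j^t(a)=\lambda\{T_j<t,\ \bar a_j=a\}.$$
Then $b^0=0$ and $b^t\uparrow s$. Fix a player $i$. We construct $R_i$ in four steps.

**Step 1: deviators as oracles.** For a Borel function $f:\Omega\to\mathcal A_i$, define a program $p_i[f]$, textually distinct from the equilibrium programs. If its input list is literally $p_{-i}$, it returns $f(r)$. Otherwise it runs $p_i$ on its input.

By output-independent halting, the other programs halt almost surely against $p_i[f]$. Let $Y_j(f)$ be the resulting strategy of $p_j$. The equilibrium condition gives
$$u_i\big(\operatorname{law}(f),(Y_j(f))_{j\ne i}\big)\le v_i. \tag{8}$$

In such a run, every program executed other than $p_i[f]$ is simulationist. The run therefore depends on $f$ only through the values $f(r')$ returned by calls with input $(p_{-i},r')$. Call these seeds $r'$ *queries*.

As long as the answers agree with $\bar a_i$, the run copies the equilibrium run, with some occurrences of $p_i$ renamed $p_i[f]$. This follows by induction on the call tree: simulationist programs cannot notice the renaming, and $p_i[f]$ hands all other inputs to $p_i$. Each query made up to that point corresponds to a call of $p_i$ on $(p_{-i},r')$ in the equilibrium run. If $r$ is the seed of $p_j$, the query therefore satisfies $T_i(r')<T_j(r)$.

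For each $j$ and each finite string of previous answers, the next query is a partial Borel function of $r$. This gives countably many query distributions. Let $\nu$ be a probability measure with respect to which $\lambda$ and all these distributions are absolutely continuous.

The map $Y_j$ is continuous under convergence in $\nu$-measure. Indeed, with probability at least $1-\varepsilon$, the run against $f$ ends within some fixed number of queries. These queries come from finitely many of the distributions above. They are therefore unlikely to meet a set of sufficiently small $\nu$-measure.

By the Lebesgue decomposition, there is a $\lambda$-null Borel set $Z$ outside which $\nu$ is absolutely continuous with respect to $\lambda$. Call $f$ *admissible* if $f=\bar a_i$ on $Z$. On admissible functions, $Y_j$ is continuous under convergence in $\lambda$-measure, and it ignores $\lambda$-null changes. The comparison with the equilibrium run shows that, for admissible $f$,
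$$f=\bar a_i\ \text{ a.e. on }\{T_i<t\}\quad\Longrightarrow\quad Y_j(f)\ge b_j^{t+1}. \tag{9}$$

*Remark 1.* Every Borel $f$ is a limit in $\nu$-measure of functions that read finitely many binary digits of the seed. So if some $p_i[f]$ is profitable, then so is one with $f$ of this simple kind.

**Step 2: small sets that trigger each response.** Call $\omega=(j,a,F)$ *realisable* if some admissible $f_\omega$ takes values in $F$ almost everywhere and has $Y_j(f_\omega)(a)>0$. There are finitely many realisable triples, say $W$ of them. Write $F_\omega$ for the set $F$ of the triple $\omega$.

Choose $L\ge1$ such that, for each $\omega$, there is an event $E_\omega$ of positive probability on which $p_j$ outputs $a$ against $f_\omega$ after at most $L$ queries. Let $S_\omega$ be the set of those queries that lie outside $Z$.

We claim that there are sets $H_\omega(\varepsilon)$, for $\varepsilon\in[0,1]$, with the following properties. They increase with $\varepsilon$ and are disjoint for different $\omega$. They satisfy $\lambda(H_\omega(\varepsilon))=h_\omega\varepsilon$ with $h_\omega\le1/(2W)$. Finally, for some $c>0$,
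$$\mathbb P\big(E_\omega,\ S_\omega\subseteq H_\omega(\varepsilon)\big)\ge c\,\varepsilon^{2L}. \tag{10}$$

Treat the triples in turn. Let $X_0$ be the complement of the sets already allocated. We maintain that every untreated triple $\omega'$ has $\mathbb P(E_{\omega'},S_{\omega'}\subseteq X_0)>0$.

For the current triple $\omega$, split $X_k$ into $2L$ parts of equal measure. If $S_\omega\subseteq X_k$, then $S_\omega$ lies in a union of $L$ parts. There are at most $4^L$ such unions. One of them, which we call $X_{k+1}$, therefore satisfies
$$\mathbb P(E_\omega,S_\omega\subseteq X_{k+1})\ge4^{-L}\,\mathbb P(E_\omega,S_\omega\subseteq X_k).$$

Choose $k_0$ so large that $\lambda(X_{k_0})\le1/(2W)$ and that removing $X_{k_0}$ preserves the invariant for all later triples. This is possible because queries outside $Z$ have absolutely continuous laws. Put $H_\omega(2^{-k})=X_{k_0+k}$ and $H_\omega(0)=\emptyset$, and interpolate using the fact that $\lambda$ has no atoms. This proves the claim.

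An admissible $f$ that agrees with $f_\omega$ on $H_\omega(\varepsilon)$ reproduces the runs counted in (10). So it has $Y_j(f)(a)\ge c\varepsilon^{2L}$.

**Step 3: a continuous family of deviators.** Order the seeds by $T_i(r)+r_0$, which has an atomless law. Write $\operatorname{init}(X,m)$ for the initial part of a set $X$, in this order, that has measure $m$. Comparing the two cut-off points gives
$$\lambda\big(\operatorname{init}(X,m)\,\triangle\,\operatorname{init}(X',m')\big)\le|m-m'|+2\lambda(X\triangle X'). \tag{11}$$

For $(z,\eta)\in\Delta_i\times[0,1]$, build a function $f_{z,\eta}$ with law $z$ as follows.

1. On each $H_\omega(\eta z[F_\omega])$, use $f_\omega$. This assigns action $x$ a mass of at most $\sum_{\omega:\,x\in F_\omega}h_\omega z[F_\omega]\le z(x)$.
2. For each $x$, assign $x$ to the largest initial part of the unassigned seeds in $\{\bar a_i=x\}$ that keeps its total mass at most $z(x)$.
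3. Take the actions in a fixed order. Give each action $x$ the initial part of the remaining seeds that brings its mass to $z(x)$.

Finally, reset the function to $\bar a_i$ on $Z$. By (11), $f_{z,\eta}$ depends continuously on $(z,\eta)$ in $\lambda$-measure. If $z\ge b_i^t$, then the second stage ensures that $f_{z,0}=\bar a_i$ almost everywhere on $\{T_i<t\}$.

**Step 4: the reaction system.** Put
$$R_{ij}(z,\eta)=Y_j\big(f_{z,\eta^{1/(2L)}}\big).$$
These maps are continuous, and they satisfy the deterrence inequality by (8).

By (9), $R_{ij}(z,0)\ge b_j^{t+1}$ whenever $z\ge b_i^t$. In particular, $R_{ij}(s_i,0)=s_j$. Carrying out the construction for every $i$ gives $\Phi(b^t)\ge b^{t+1}$. Hence $\Phi^t(0)\ge b^t\to s$, and the system is grounded.

If $R_{ij}(z',\eta')(a)>0$, then $(j,a,\operatorname{supp}z')$ is realisable. Step 2 then gives
$$R_{ij}(z,\eta)(a)\ge c\,\eta\,z[\operatorname{supp}z']^{2L}.$$
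This implies (1) for a sufficiently large $K$. ∎

### A.3 Proof of Theorem 2

At a profile defining a critical value, $u_i$ is unchanged when any one player moves within the support of her strategy. The profile is therefore a critical point of $u_i$ on the relative interior of a face of $\prod_j\Delta_j$. A real polynomial has finitely many critical values, by the semialgebraic Sard theorem (Bochnak, Coste and Roy 1998, Ch. 9), and there are finitely many faces. With two players, the profiles in question are the saddle points of $u_i$, which all give the minimax value.

Necessity follows from Theorem 1. For sufficiency, take a deterrent and grounded system. If $s_i$ is a best response to $s_{-i}$, replace $R_i$ by the constant $s_{-i}$. This satisfies deterrence and (1), and it can only increase $\Phi$.

Now suppose that $v_i$ is not critical. We perturb $R_i$ using the improvement map of Nash (1951). For $z\in\Delta_i$, put $y=R_i(z)$ and
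$$g_x=\big(u_i(x,y)-u_i(z,y)\big)_+,\qquad g_{j,a}=\big(u_i(z,y)-u_i(z,a,y_{-j})\big)_+ .$$
Let $G(z)$ be the sum of the squares of all these numbers, and let $\sigma(z)=v_i-u_i(z,R_i(z))\ge0$. Since $v_i$ is not critical, the continuous function $\sigma+G$ is everywhere positive.

Identify actions with point masses. For small $\varepsilon\ge0$, define strategies
$$z^\varepsilon=z+\varepsilon\sum_xg_x(x-z),\qquad y'=R_i(z^\varepsilon),\qquad y_j^\varepsilon=y'_j+\varepsilon\sum_ag_{j,a}(a-y'_j).$$
As $\varepsilon\to0$, we have $y'\to y$ uniformly in $z$. Multilinearity then gives, uniformly in $z$,
$$u_i(z,y^\varepsilon)=u_i(z^\varepsilon,y')-\varepsilon G(z)+o(\varepsilon)\le v_i-\varepsilon\big(\sigma(z^\varepsilon)+G(z)\big)+o(\varepsilon).$$
By compactness, there are $c,\varepsilon_0>0$ such that $u_i(z,y^\varepsilon)\le v_i-c\varepsilon$ for all $z$ and all $\varepsilon\le\varepsilon_0$.

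Let $R_{ij}(z,\eta)$ be the mixture of $y_j^{\varepsilon_0\eta}$ and the uniform distribution, with weight $c'\eta$ on the latter. For small $c'>0$, deterrence is preserved. Every action has probability at least $c'\eta/|\mathcal A_j|$, so (1) holds. Theorem 1 now applies. ∎

### A.4 Proofs for Section 4

**Proof of Theorem 3.** Suppose that $s$ is attainable, and take a system from Theorem 1. Put $b^0=0$ and $b^{t+1}=(1-\varepsilon_t)\Phi(b^t)$, where $\varepsilon_t=1/(t+2)$. This sequence increases to a fixed point of $\Phi$, hence to $s$.

Let $y^*$ be a minimax strategy against $i$. For $z\in\Delta(b_i^t)$, the strategy $(1-\varepsilon_t)R_{ij}(z)+\varepsilon_ty^*$ lies in $\Delta(b_j^{t+1})$. By strict individual rationality, it gives $i$ less than $v_i$. Thus $V_i(b_i^t,b_j^{t+1})<0$.

Conversely, suppose that the floors exist. By the minimax theorem, there is $y^t\in\Delta(b_j^{t+1})$ with $u_i(z,y^t)<v_i$ for all $z\in\Delta(b_i^t)$. Choose a continuous $\chi_t:\Delta_i\to[0,1]$ that equals 1 on $\Delta(b_i^t)$ and vanishes wherever $u_i(z,y^t)\ge v_i$. Put $\sigma_t=\chi_0\cdots\chi_t$, noting that $\sigma_0=1$, and define
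$$R^t=\sum_{k<t}(\sigma_k-\sigma_{k+1})\,y^k+\sigma_t\,y^t .$$
Each $R^t$ is a continuous map into $\Delta_j$ that satisfies the deterrence inequality.

For $t'>t$, the maps $R^{t'}$ and $R^t$ differ by at most the diameter of $\Delta(b_j^{t+1})$, which tends to zero. They therefore converge uniformly to a continuous deterrent map $R_{ij}$.

If $z\ge b_i^t$, then $\sigma_0(z)=\dots=\sigma_t(z)=1$, so $R_{ij}(z)\ge b_j^{t+1}$. It follows that $R_{ij}(s_i)=s_j$ and $\Phi(b^t)\ge b^{t+1}$. The system is thus grounded, and Theorem 2 applies. ∎

**Proof of Corollary 1.** Write $W_i(x_i,x_j)=V_i((1-x_i)s_i,(1-x_j)s_j)$. This function is continuous, nondecreasing in $x_i$ and nonincreasing in $x_j$. Strict individual rationality gives $W_i(x_i,1)<0$, and $W_i(0,x_j)<0$ for $x_j>0$.

Let $\psi_j(x_i)=\inf\{x_j:W_i(x_i,x_j)<0\}$, which is nondecreasing. Define
$$x^0=(1,1),\qquad x_j^{t+1}=\min\{1,\ \psi_j(x_i^t)+2^{-t}\}.$$
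Then $W_i(x_i^t,x_j^{t+1})<0$, and $x^t$ decreases to a limit $x$.

Suppose that $x_j>0$. For any $x_j'<x_j$, we have $W_i(x_i^t,x_j')\ge0$ for all large $t$. By continuity, $W_i(x_i,x_j)\ge0$, which forces $x_i>0$. By symmetry, $W_j(x_j,x_i)\ge0$, so $s$ is blocked. Hence, if $s$ is not blocked, then $x=0$. Theorem 3 then applies to the floors $(1-x_j^t)s_j$.

If $s$ is pure, every floor has this form. Suppose that $s$ is blocked at $x$, and that $x^t$ describes floors as in Theorem 3. If $x^t\ge x$, then
$$W_i(x_i^t,x_j^{t+1})<0\le W_i(x_i^t,x_j),$$
so $x_j^{t+1}>x_j$ for both players. By induction, $x^t\ge x$ for all $t$. This contradicts $x^t\to0$. ∎

**Proof of Theorem 4.** Normalise the payoff vector to $(0,0)$, and list player 1's strategy first in both utilities. Among the profiles with these payoffs, which form a compact set, choose $s$ minimising
$$\Pi(s)=\Big(\max_au_1(a,s_2)\Big)\Big(-\min_au_1(s_1,a)\Big).$$
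The first factor is nonnegative. The second is positive by strict individual rationality. By Corollary 1, it suffices to show that $s$ is not blocked.

Suppose that it is blocked at $x$, with securing strategies $z_i=(1-x_i)s_i+x_id_i$. Then $u_1(z),u_2(z)\ge0$. By Pareto optimality, both are zero.

Since $z_1$ secures 0 against all of $\Delta((1-x_2)s_2)$, the strategy $z_2$ minimises $u_1(z_1,\cdot)$ on that set. As $x_2>0$, it follows that $d_2$ minimises $u_1(z_1,\cdot)$ on $\Delta_2$.

Every $w\in\Delta((1-x_1)s_1)$ has $u_2(w,z_2)\ge0$, and hence $u_1(w,z_2)\le0$ by Pareto optimality. It follows in the same way that $d_1$ maximises $u_1(\cdot,z_2)$ on $\Delta_1$.

Put $A=u_1(d_1,s_2)$ and $B=-u_1(s_1,d_2)$. Expanding $u_1(z)=0$ in each argument, and using $u_1(s)=0$, gives
$$-u_1(z_1,d_2)=\frac{(1-x_2)x_1}{x_2}A,\qquad u_1(d_1,z_2)=\frac{(1-x_1)x_2}{x_1}B .$$
The first quantity is positive by strict individual rationality. Therefore $A>0$, which gives $\Pi(s)>0$ and $AB\le\Pi(s)$. Consequently,
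$$\Pi(z)=(1-x_1)(1-x_2)AB<\Pi(s).$$
This contradicts the choice of $s$. ∎
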